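\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V_{d,n}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\hl}{\operatorname{hl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{\lambda}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Peterson's theorem and total positivity]
{Peterson's theorem for Grassmannians and total positivity: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum cohomology ring of a Grassmannian is the reduced coordinate
ring of a curve of Toeplitz matrices. We prove this theorem of Peterson
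by division with remainder. We then prove Rietsch's theorem that the
totally nonnegative part of the curve is a single explicit ray, on which
the Schubert classes are given by a hook length formula, and which is
characterized by their nonnegativity. For this we use one application of
the Cauchy--Binet formula and one identity between sines.
\end{abstract}
\maketitle

\section{Introduction}

The unipotent upper--triangular Toeplitz matrices in $GL_n$ form a group
which, by Peterson's theory, carries the quantum cohomology of all the
partial flag varieties of $\C^n$. The Grassmannian of $d$--planes
corresponds to a curve $\V$ in this group. Rietsch \cite{Rie} proved two
main theorems about this curve. The first, announced by Peterson, says
that its reduced coordinate ring is the quantum cohomology ring
\cite[Theorem 3.4]{Rie}. The second determines its totally nonnegative
points and shows that they are detected by the Schubert basis
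\cite[Theorem 8.4]{Rie}. In this paper we give short proofs of both.

The substance of the first theorem is that a certain ideal is radical. In
\cite{Rie} this is shown by classifying the points of $\V$, spanning the
quotient ring with the help of the quantum Pieri rule, and separating the
spanning elements by orthogonality formulas for Schur polynomials. One
can also combine the freeness of the ring over $\C[q]$ with the
semisimplicity of its fibers over $q\ne0$, for which see
\cite{Gep,SiTi,Abr}. Our argument needs no basis, no rank and no Schur
polynomials. We divide by a triangular system of monic polynomials and
observe that the remainder has too many roots. The system is classical:
it consists of Cauchy's modules (see \cite{ReVa}), and Grinberg
\cite[Sections 3--4]{Gri} has used it as a Gr\"obner basis to obtain
bases for a family of rings which includes ours.

The second theorem has an existence part and a uniqueness part. For
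existence, \cite{Rie} appeals to a general criterion reducing total
nonnegativity to minors with consecutive columns, and afterwards computes
a factorization of the matrices into elementary ones. We check that
factorization directly, by column operations of the kind introduced by
Whitney \cite{Whi}, and total nonnegativity can then be read off.
Uniqueness is deduced in \cite{Rie} from the orthogonality formulas.
Karp \cite{Kar} found a shorter proof, which rests on the sign variation
theorem of Gantmacher and Krein; for the passage from maximal minors to
all minors he refers to \cite{Rie}. We obtain uniqueness from the dual
Cauchy identity. Rietsch derives her orthogonality formulas from that
identity, and our observation is that it already suffices to look at the
signs of its terms. The argument is in the spirit of Schoenberg's work on
zeros of multiply positive sequences \cite{Sch}. For partial flag
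varieties and for recent developments we refer to \cite{ChRi}.

Beyond linear algebra and the Bruhat decomposition of $GL_n$, we use only
textbook facts about symmetric polynomials and partitions, which are
stated where they occur. No result of \cite{Rie} is assumed. The
applications given there to the Vafa--Intriligator formula and to
inequalities for Schur polynomials are not discussed.

Section~\ref{s:stab} describes $\V$ by two degree conditions, and
Section~\ref{s:ring} proves Peterson's theorem. In Section~\ref{s:pos} we
state the positivity theorem and prove the hook length formula and
uniqueness. Section~\ref{s:fact} contains the factorization and finishes
the proof.

\section{Toeplitz matrices and a Bruhat cell}\label{s:stab}

\subsection{Preliminaries}
Fix integers $c,d\ge1$ and put $n=c+d$. Let $B^-\subset GL_n(\C)$ consist
of the lower--triangular matrices and $U^+$ of the unipotent
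upper--triangular ones. We write $v_1,\dotsc,v_n$ for the standard basis
of $\C^n$, and $e_i$ for the matrix unit in position $(i,i+1)$. The
matrices commuting with $e=e_1+\dots+e_{n-1}$ are the polynomials in $e$.
So each element $u$ of the stabilizer $(U^+)^e$ is uniquely of the form
\[
u=p_u(e),\qquad p_u(T)=1+x_1T+\dots+x_{n-1}T^{n-1},
\]
and $x_1,\dotsc,x_{n-1}$ are coordinates on $(U^+)^e\cong\C^{n-1}$. Note
that $p_u\,p_{u\inv}\equiv1$ modulo $T^n$.

\begin{defn}[The variety $\V$]
Let
\[
w=\begin{pmatrix}0&I_c\\ I_d&0\end{pmatrix},\qquad
\V=(U^+)^e\cap\overline{B^-wB^-}.
\]
The permutation matrix $w$ is the one called $w^{\{\hat d\}}$ in
\cite{Rie}. We give $\V$ its reduced structure and denote its coordinate
ring by $\C[\V]$.
\end{defn}

\subsection{Equations for $\V$}

\begin{lem}\label{l:variety}
An element $u\in(U^+)^e$ belongs to $\V$ if and only if $\deg p_u\le d$
and $\deg p_{u\inv}\le c$. If $u\in\V$ and $u\ne\id$, then both degrees
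are attained and $u\in B^-wB^-$. The identity is not in $B^-wB^-$.
\end{lem}

\begin{proof}
Say that a matrix $g$ has \emph{width at most $k$} if $g_{ij}=0$ for
$j-i>k$, and \emph{exact width $k$} if moreover all the entries
$g_{i,i+k}$ are nonzero. Both properties are preserved by left and right
multiplication by $B^-$. The only permutation matrix of exact width $d$
whose inverse has exact width $c$ is $w$, since these conditions
prescribe $c+d$ nonzero entries. By the Bruhat decomposition,
\[
B^-wB^-=\{g\ |\ \text{$g$ has exact width $d$ and $g\inv$ has exact width $c$}\}.
\]
This excludes the identity. As having width at most $k$ is a closed
condition, it also gives the degree bounds on $\V$.

Conversely, assume the degree bounds. Then $p_u\,p_{u\inv}=1-\kappa T^n$
for some $\kappa\in\C$. If $\kappa\ne0$, both degrees are attained, so
$u\in B^-wB^-$. If $\kappa=0$, then $p_u=1$ and $u=\id$. To see that
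$\id\in\V$, take a divisor $p$ of $1-T^n$ of degree $d$ with $p(0)=1$.
Then $p(te)\in B^-wB^-$ for $t\ne0$, and $p(te)\to\id$ as $t\to0$.
\end{proof}

\section{The coordinate ring of $\V$}\label{s:ring}

\begin{defn}[The ring $\Lambda_{d,n}$ and the element $q$]
Let $X_1,\dotsc,X_d$ be indeterminates, with $X_0=1$ and $X_k=0$ for all
other $k$. Put $Y_0=1$ and $Y_k=\det(X_{j-i+1})_{i,j=1}^k$, and define
\[
\Lambda_{d,n}=\C[X_1,\dotsc,X_d]/(Y_{c+1},\dotsc,Y_{n-1}),\qquad
q=(-1)^{d+1}Y_n\in\Lambda_{d,n}.
\]
\end{defn}

This is the standard presentation of the quantum cohomology ring of the
Grassmannian of $d$--planes in $\C^n$, see \cite{SiTi}, although we shall
not use that interpretation. Expanding the determinants $Y_k$ along the
first row gives
\begin{equation}\label{e:XY}
\Big(\sum_{k}X_kT^k\Big)\Big(\sum_{k\ge0}Y_k(-T)^k\Big)=1 .
\end{equation}
The coefficient of $T^n$ shows that $q=X_dY_c$ in $\Lambda_{d,n}$.

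\begin{thm}[Peterson; Rietsch {\cite[Theorem 3.4]{Rie}}]\label{t:ring}
The assignment $X_j\mapsto x_j$, $1\le j\le d$, defines an isomorphism
$\phi:\Lambda_{d,n}\to\C[\V]$.
\end{thm}

\begin{proof}
By Lemma~\ref{l:variety} and \eqref{e:XY}, the set $\V$ is cut out of
$(U^+)^e$ by the equations $x_k=0$ for $d<k<n$ and
$Y_k(x_1,\dotsc,x_d)=0$ for $c<k<n$. So $\phi$ is well defined and
surjective.

To prove injectivity, identify $\C[X_1,\dotsc,X_d]$ with the ring of
symmetric polynomials in $z_1,\dotsc,z_d$ by $\sum X_kT^k=\prod(1+z_aT)$.
By \eqref{e:XY}, $Y_m$ becomes the complete homogeneous symmetric
polynomial $H_m(z_1,\dotsc,z_d)$. Let $J$ be the ideal generated by
$Y_{c+1},\dotsc,Y_{n-1}$ in the full polynomial ring
$\C[z_1,\dotsc,z_d]$. For $2\le k\le d$ the polynomial
\[
G_k=H_{n-k+1}(z_1,\dotsc,z_k)
\]
is monic of degree $n-k+1$ in $z_k$. It lies in $J$, as one sees from the
coefficient of $T^{n-k+1}$ in
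\[
\sum_m H_m(z_1,\dotsc,z_k)\,T^m=\prod_{a=k+1}^d(1-z_aT)\cdot\sum_mY_mT^m .
\]

Let $Z_k$ be the set of $k$--tuples of distinct nonzero complex numbers
having the same $n$--th power. If $z\in Z_d$, then $\prod(1-z_aT)$
divides $1-z_1^nT^n$ with a quotient of degree $c$, and this quotient
agrees with $\sum Y_m(z)T^m$ modulo $T^n$. Hence $J$ vanishes on $Z_d$,
and
\begin{equation}\label{e:un}
u_n(z):=\prod_{a=1}^d(1+z_ae)\ \in\ \V\qquad\text{for all $z\in Z_d$.}
\end{equation}

Now let $F$ be a symmetric polynomial representing an element of
$\ker\phi$. By \eqref{e:un} it vanishes on $Z_d$. Divide $F$ by $G_d$
with respect to $z_d$, divide the remainder by $G_{d-1}$ with respect to
$z_{d-1}$, and so on down to $G_2$. Since $G_k$ involves only
$z_1,\dotsc,z_k$, we arrive at a polynomial $R\equiv F \pmod J$ with
\[
\deg_{z_k}R\le n-k\qquad(2\le k\le d).
\]
It too vanishes on $Z_d$. But each point of $Z_{k-1}$ extends in $n-k+1$
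ways to a point of $Z_k$. So if a polynomial of degree at most $n-k$ in
$z_k$ vanishes on $Z_k$, its coefficients with respect to $z_k$ vanish on
$Z_{k-1}$. We apply this for $k=d,\dotsc,2$. Since $Z_1=\C^*$ is
infinite, it follows that $R=0$.

Thus $F=\sum_{c<m<n}A_mY_m$ for some polynomials $A_m$. Averaging over
the permutations of $z_1,\dotsc,z_d$ makes the $A_m$ symmetric, so $F=0$
in $\Lambda_{d,n}$.
\end{proof}

From now on we regard elements of $\Lambda_{d,n}$ as functions on $\V$.
By Lemma~\ref{l:variety} and the formula $q=X_dY_c$, every $u\in\V$
satisfies
\begin{equation}\label{e:q}
p_u\,p_{u\inv}=1+(-1)^cq(u)\,T^n,\qquad\text{and}\qquad
q(u)=0\iff u=\id .
\end{equation}

\section{The totally nonnegative points of $\V$}\label{s:pos}

\subsection{Notation and statement}
A real matrix is \emph{totally nonnegative} if all of its minors are
$\ge0$. Let $\V(\R_{\ge0})$ be the set of such matrices in $\V$, and let
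$\V(\R_{>0})$ be its intersection with $B^-wB^-$. By
Lemma~\ref{l:variety}, these two sets differ only by the identity.

For a partition $\la$ we write $\la^t$ for its conjugate and
$\hl(i,j)=\la_i+\la^t_j-i-j+1$ for the hook length of the box
$(i,j)\in\la$. The partitions with at most $d$ parts, each at most $c$,
form the set $\Sh(d,c)$. The Schur polynomial of a partition with at most
$m$ parts is
\begin{equation}\label{e:bialt}
S_\la(z_1,\dotsc,z_m)=
\frac{\det(z_a^{\la_b+m-b})_{a,b=1}^m}{\det(z_a^{m-b})_{a,b=1}^m},
\end{equation}
and $S_\la(z_1,\dotsc,z_m)=0$ if $\la$ has more than $m$ parts.

\begin{defn}[The elements $s_\la$]
For a partition $\la$ let
\[
s_\la=\det(X_{\la^t_i-i+j})_{i,j=1}^r\ \in\ \Lambda_{d,n},
\]
which is the same for all $r\ge\la_1$. Those with $\la\in\Sh(d,c)$ are
the Schubert basis elements. In particular $s_\emptyset=1$,
$s_{(1^k)}=X_k$ and $s_{(c)}=Y_c$.
\end{defn}

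The dual Jacobi--Trudi identity \cite[I.(3.5)]{Mac} says that this
determinant equals $S_\la(z_1,\dotsc,z_d)$ when the $X_k$ are the
elementary symmetric polynomials in the $z_a$. Thus
$s_\la(u_n(z))=S_\la(z)$.

\begin{defn}[The family $u_{>0}$]
For $m=d$ or $m=c$ let
\[
\rho_m=\big(\exp(\imath\pi(m+1-2a)/n)\big)_{a=1}^m ,
\]
a tuple of distinct $n$--th roots of $(-1)^{m+1}$. For $t\in\R$ put
$u_{>0}(t)=u_n(t\rho_d)$, with $u_{>0}(0)=\id$. By \eqref{e:un} this is a
point of $\V$. We also abbreviate
\[
[k]=\sin(k\pi/n),
\]
so that $[k]>0$ for $0<k<n$ and $[0]=[n]=0$.
\end{defn}

\begin{thm}[Rietsch {\cite[Theorem 8.4]{Rie}}]\label{t:pos}
\begin{enumerate}
\item We have $q(u_{>0}(t))=t^n$ and, for every partition $\la$,
\[
s_\la(u_{>0}(t))=t^{|\la|}\prod_{(i,j)\in\la}\frac{[d-i+j]}{[\hl(i,j)]}.
\]
\item The map $u_{>0}$ gives homeomorphisms
$\R_{\ge0}\to\V(\R_{\ge0})$ and $\R_{>0}\to\V(\R_{>0})$.
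\item A point $u\in\V$ belongs to $\V(\R_{\ge0})$ if and only if
$s_\la(u)\in\R_{\ge0}$ for all $\la\in\Sh(d,c)$, and to $\V(\R_{>0})$ if
and only if $s_\la(u)\in\R_{>0}$ for all $\la\in\Sh(d,c)$.
\end{enumerate}
\end{thm}

If $n$ divides a hook length of $\la$, which cannot happen for
$\la\in\Sh(d,c)$, the product in (1) is to be read as a limit: replace
$[k]$ by $\sin k\theta$ and let $\theta\to\pi/n$.

\subsection{The hook length formula}
As in \cite{Rie}, part (1) is a case of the classical principal
specialization of Schur polynomials. We include the computation.

\begin{lem}\label{l:hook}
For $m\in\{d,c\}$ we have
$S_\la(\rho_m)=\prod_{(i,j)\in\la}[m-i+j]/[\hl(i,j)]$. This number is
positive if $\la\in\Sh(m,n-m)$.
\end{lem}

\begin{proof}
If $\la$ has more than $m$ parts, both sides vanish, the right one
because of the box $(m+1,1)$. Otherwise put $l_i=\la_i+m-i$ and
$z_a=\exp(\imath(m+1-2a)\theta)$, with $\theta/\pi$ irrational. Up to
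factors in the columns, both determinants in \eqref{e:bialt} are
Vandermonde determinants, and we get
\[
S_\la(z)=\prod_{1\le i<k\le m}\frac{\sin(l_i-l_k)\theta}{\sin(k-i)\theta}
=\prod_{(i,j)\in\la}\frac{\sin(m-i+j)\theta}{\sin\hl(i,j)\theta}.
\]
The second equality holds row by row. Indeed, the hook lengths in row $i$
together with the $l_i-l_k$ for $k>i$ are the numbers $1,\dotsc,l_i$
\cite[I.1, Example 1]{Mac}, and so are the $m-i+j$ for $1\le j\le\la_i$
together with the $k-i$ for $k>i$. Now let $\theta\to\pi/n$. If
$\la\in\Sh(m,n-m)$, all the $m-i+j$ and $\hl(i,j)$ lie strictly between
$0$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}(1)]
We have $s_\la(u_{>0}(t))=t^{|\la|}S_\la(\rho_d)$, so
Lemma~\ref{l:hook} gives the second formula. For $u=u_{>0}(t)$ with
$t\ne0$, the roots of $p_u$ have $n$--th power $(-1)^{c+1}t^{-n}$, and
\eqref{e:q} gives $q(u)=t^n$. This also holds for $t=0$.
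\end{proof}

\subsection{Uniqueness}
Let $u\in\V$ and let $A$ be the $c\times n$ matrix formed by the first
$c$ rows of $u$. The $c$--element subsets of $\{1,\dotsc,n\}$ are the
sets
\[
J_\la=\{\la^t_c+1,\ \la^t_{c-1}+2,\ \dotsc,\ \la^t_1+c\},\qquad
\la\in\Sh(d,c).
\]
Reversing the order of the rows and of the columns, and transposing, we
see that
\begin{equation}\label{e:minor}
\text{the minor of $A$ with column set $J_\la$ is $s_\la(u)$.}
\end{equation}
For distinct $y_1,\dotsc,y_c\in\C$ let $D$ be the $n\times c$ matrix
$(y_b^{j-1})_{j,b}$. Each row of $A$ contains all the coefficients of
$p_u$, so $AD=\big(y_b^{a-1}p_u(y_b)\big)_{a,b}$. We expand $\det(AD)$ by
the Cauchy--Binet formula and divide by $\det(y_b^{a-1})$. In view of
\eqref{e:bialt} and \eqref{e:minor}, the result is the dual Cauchy
identity
\begin{equation}\label{e:cauchy}
\prod_{b=1}^cp_u(y_b)=\sum_{\la\in\Sh(d,c)}s_\la(u)\,S_{\la^t}(y_1,\dotsc,y_c).
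\end{equation}

\begin{lem}\label{l:unique}
If $u\in\V$ and $s_\la(u)\in\R_{\ge0}$ for all $\la\in\Sh(d,c)$, then
$u=u_{>0}(t)$ for some $t\ge0$.
\end{lem}

\begin{proof}
We may assume $u\ne\id$. Then $q(u)=s_{(1^d)}(u)s_{(c)}(u)$ is
nonnegative and nonzero, say $q(u)=t^n$ with $t>0$. By \eqref{e:q}, $p_u$
is a divisor of degree $d$ of $1+(-1)^ct^nT^n$. The entries of
$y=t\inv\rho_c$ are $c$ of the $n$ distinct roots of this polynomial. By
Lemma~\ref{l:hook} every term on the right of \eqref{e:cauchy} is
nonnegative at $y$, and the term for $\la=\emptyset$ is $1$. So no $y_b$
is a root of $p_u$. The roots of $p_u$ must then be the remaining $d$
roots, and hence $u$ is determined by $t$. By Theorem~\ref{t:pos}(1) and
Lemma~\ref{l:hook}, the point $u_{>0}(t)$ satisfies the same hypothesis
with the same $t$. Therefore $u=u_{>0}(t)$.
\end{proof}

\section{Factorization of $u_{>0}(t)$}\label{s:fact}

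\subsection{The factorization}
It remains to show that $u_{>0}(t)$ is totally nonnegative for $t\ge0$.
The formula below is that of \cite[Proposition 9.3(1)]{Rie}, with the
factors collected into $d$ groups.

\begin{prop}\label{p:fact}
We have $u_{>0}(t)=b_1(t)\,b_2(t)\cdots b_d(t)$, where
\[
b_s(t)=\id+t\sum_{j=s+1}^{s+c}\frac{[j+d-2s]}{[j-1]}\,e_{j-1}.
\]
\end{prop}

\begin{proof}
Conjugation by $\operatorname{diag}(t,t^2,\dotsc,t^n)$ reduces the claim
to $t=1$, the case $t=0$ being trivial. Write $u=u_{>0}(1)$,
$b_s=b_s(1)$ and
\[
\qbinom sk=\frac{[s][s-1]\cdots[s-k+1]}{[1][2]\cdots[k]}\qquad(0\le k<n).
\]
By Theorem~\ref{t:pos}(1) for $\la=(1^k)$, the entries of $u$ are
$u_{ij}=\qbinom d{j-i}$ for $i\le j$. For $0\le s\le d$ and $1\le j\le n$
define the column vector
\[
g^s_j=\sum_{i=1}^j\ \qbinom s{j-i}\prod_{m=i}^{j-1}\frac{[m+d-s]}{[m]}\ v_i .
\]
Clearly $g^0_j=v_j$ and $g^d_j=uv_j$. For $0\le s<d$ we also have
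\begin{equation}\label{e:ends}
g^s_{s+1}=uv_{s+1},\qquad g^s_{s+c+1}=v_{s+c+1}.
\end{equation}
In the first case the denominators $[m]$ cancel the numerator of
$\qbinom s{j-i}$, and the $[m+d-s]$ supply the numerator of
$\qbinom d{j-i}$. In the second case every term with $i<j$ contains the
factor $[n]=0$.

Next we claim that, for $1\le s\le d$ and $2\le j\le n$,
\begin{equation}\label{e:rec}
g^s_j=g^{s-1}_j+\frac{[j+d-2s]}{[j-1]}\,g^{s-1}_{j-1}.
\end{equation}
The coefficients of $v_j$ agree. For $i<j$ put $k=j-i$ and $h=j+d-s$. The
coefficients of $v_i$ in $g^s_j$, $g^{s-1}_j$ and $g^{s-1}_{j-1}$ are
$[s][h-k]$, $[s-k][h]$ and $[k][j-1]$ respectively, each multiplied by
\[
\frac{[s-1]\cdots[s-k+1]}{[1]\cdots[k]}\cdot
\frac{\prod_{m=i+1}^{j-1}[m+d-s]}{\prod_{m=i}^{j-1}[m]} .
\]
So \eqref{e:rec} comes down to
\[
[s][h-k]=[s-k][h]+[k][h-s],
\]
which is checked by expanding the three sines of differences.

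We now show by induction on $s$ that the columns of $b_1\cdots b_s$ are
\[
uv_1,\dotsc,uv_s,\quad g^s_{s+1},\dotsc,g^s_{s+c},\quad v_{s+c+1},\dotsc,v_n .
\]
This is true for $s=0$. If it is true for $s-1$, then by \eqref{e:ends}
the columns of $b_1\cdots b_{s-1}$ numbered $s,\dotsc,s+c$ are
$g^{s-1}_s=uv_s,\ g^{s-1}_{s+1},\dotsc,g^{s-1}_{s+c}$. Right
multiplication by $b_s$ changes only the last $c$ of these, and by
\eqref{e:rec} it turns them into $g^s_{s+1},\dotsc,g^s_{s+c}$. This
completes the induction, and the case $s=d$ is the proposition.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:pos}}
For $u\in\V$ consider the conditions
\begin{enumerate}
\item[(a)] $u=u_{>0}(t)$ for some $t\ge0$;
\item[(b)] $u$ is totally nonnegative;
\item[(c)] $s_\la(u)\in\R_{\ge0}$ for all $\la\in\Sh(d,c)$.
\end{enumerate}
In the formula for $b_s(t)$, both $j+d-2s$ and $j-1$ lie strictly between
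$0$ and $n$. So for $t\ge0$ the matrix $b_s(t)$ is a product, taken in
order of decreasing $j$, of matrices $\id+\beta e_{j-1}$ with
$\beta\ge0$. Right multiplication by such a matrix adds a nonnegative
multiple of one column to the next, and this preserves total
nonnegativity. Hence (a) implies (b) by Proposition~\ref{p:fact}. Next,
(b) implies (c) by \eqref{e:minor}, and (c) implies (a) by
Lemma~\ref{l:unique}.

Thus $u_{>0}$ maps $\R_{\ge0}$ continuously onto $\V(\R_{\ge0})$, and it
has the continuous inverse $u\mapsto q(u)^{1/n}$. The value $t=0$
corresponds to the identity, which is the only point of $\V(\R_{\ge0})$
outside $\V(\R_{>0})$. This proves (2). The first half of (3) is the
equivalence of (b) and (c). The second half follows because all the
$s_\la$ with $\la\in\Sh(d,c)$ are positive at $u_{>0}(t)$ for $t>0$, by
Lemma~\ref{l:hook}, whereas $s_{(1)}(\id)=0$. \qed

\end{document}
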